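\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\E}{{\rm E}}
\newcommand{\err}{{\rm err}}

\begin{document}

\title{Multi-Moments Capital Asset Pricing in Heterogeneous Markets:\\ the Best Possible Beta and its Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For agents who measure risk by moments of different orders, Malevergne and Sornette express the beta of an asset through the private funds of all the agents. We determine how accurately this beta can be obtained from the joint distribution of the asset and the market alone. Let $\kappa$ be the ratio of the largest to the smallest standardized moment across portfolios, $n$ the highest order in use and $G\le1$ an index of heterogeneity. In every equilibrium, and for any number of assets, a weighted arithmetic mean of the co-moment betas has a normalized error of at most $Gn(\kappa-1)^2$. The error of the classical beta is of first order in $\kappa-1$. We then prove a matching lower bound: for every heterogeneous population of moment users and every size of the departure from elliptical returns, no formula has a worst-case error smaller than that of the arithmetic mean by more than a constant factor. In particular no exact formula exists. Finally, an equilibrium with prescribed target returns exists even for non-convex risk measures, and it is unique when a relative condition number of the risk measures is below $17+12\sqrt2$, a constant which cannot be increased.
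\end{abstract}

\section{Introduction}

The Capital Asset Pricing Model (CAPM) \cite{S64} is useful because it prices an asset from its joint behavior with a single observable portfolio, the market. For elliptical returns, this property does not depend on how the agents measure risk \cite{Ch83,OR83}. For other distributions, the multi-moments CAPM \cite{R73,KL76,FL97} adds co-moments with the market. It is usually derived from a representative agent, whose existence requires strong restrictions on preferences \cite{R74}.

Malevergne and Sornette \cite{MS02} let each group of agents choose its own homogeneous measure of risk, and obtained
\begin{equation}\label{eq:MS}
\mu(i)-\mu_0=\beta^i(\mu_\Pi-\mu_0),\qquad
\beta^i=\Big(\sum_k\gamma_k/\beta^i_k\Big)^{-1}.
\end{equation}
Here $\gamma_k$ is the fraction of the market held by group $k$, and $\beta_k^i$ is the beta of asset $i$ with respect to the optimal fund $\Pi_k$ of that group. The relation is exact, but the funds $\Pi_k$ are not observed, and computing them requires the expected returns that one wants to explain.

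Later work has not removed this difficulty. Rockafellar, Uryasev and Zabarankin \cite{RUZ07} proved that an equilibrium exists when agents use different convex deviation measures. Grechuk, Molyboha and Zabarankin \cite{GMZ13} showed that such agents act as a single one if they cooperate and share a common payoff. When they only trade the listed assets, aggregation may fail, since the set of efficient portfolios need not be convex, as Dybvig and Ross had found \cite{DR82}. The work closest to ours is that of Chabi-Yo, Leisen and Renault \cite{CLR14}. In an expansion around vanishing risk, they find that heterogeneous preferences for skewness generate priced terms which are not functions of the market return. To our knowledge, there is no bound on the resulting pricing error for a given distribution and an arbitrary number of assets, and the best achievable accuracy is not known.

Our first goal is to provide such a bound. The formula to which it applies is a multi-moments CAPM of the familiar type. What is new is that it holds, with an explicit second-order error, in every equilibrium of every population. Our second goal is to prove that no other formula does better, up to a constant factor. The two bounds together form our main result, Result~\ref{r:minimax}. Our third goal is to find when the equilibrium beta is uniquely defined.

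Section 2 describes the market and defines the accuracy of a beta. Section 3 gives the pricing formula and its error. Section 4 shows that this error is optimal. Section 5 treats existence and uniqueness, and section 6 concludes. All proofs are in the appendices.

We first fix the notation. There are $N\ge2$ risky assets, with expected returns $\mu(i)$ and centered returns $X=(X_1,\dots,X_N)$. Their covariance matrix is invertible and all the moments we use are finite. A position $w\in\mathbb R^N$ lists the amounts invested in the risky assets, the rest being held at the risk-free rate $\mu_0$. We write $X_w=w\cdot X$, and $\sigma(w)$ for its standard deviation. The market portfolio is the position $\Pi$, with expected return $\mu_\Pi>\mu_0$. The \emph{true beta} is the vector
\[
\beta=\Big(\frac{\mu(i)-\mu_0}{\mu_\Pi-\mu_0}\Big)_{i\le N},\qquad \beta(v)=\beta\cdot v .
\]
Unless stated otherwise, we use coordinates in which the covariance matrix is the identity, so that $\sigma(w)$ is the Euclidean norm $|w|$.

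\section{The heterogeneous market}

\subsection{Equilibrium}

We make the following hypotheses.
\begin{itemize}
\item H1: The market has one period and no frictions. Short sales are allowed, or else their prohibition does not bind, as in the first-order conditions used in \cite{MS02}.
\item H2: There are $K$ groups of agents. Group $k$ uses a risk measure $D_k(w)$ which depends only on the law of $X_w$, is positively homogeneous of degree one, and is positive and $C^2$ for $w\ne0$. In the notation of \cite{MS02}, $D_k=\rho_\alpha^{1/\alpha}$.
\item H3: Each group minimizes its risk for a positive target of expected excess gain. We denote by $m_k$ its share of the sum of all targets.
\end{itemize}
Group $k$ then holds $m_kx_k$, where $x_k$ minimizes $D_k$ on the hyperplane $\beta\cdot x=1$. By Lagrange's condition, Euler's theorem and market clearing,
\begin{equation}\label{eq:equil}
\beta=\nabla\ln D_k(x_k)\quad(k=1,\dots,K),\qquad \Pi=\sum_km_kx_k .
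\end{equation}
We call any solution of (\ref{eq:equil}) an equilibrium. The same equations hold if the agents fix their level of risk, or maximize a smooth utility which increases with the mean and decreases with $D_k$. The shares $m_k=\gamma_k(\mu_{\Pi_k}-\mu_0)/(\mu_\Pi-\mu_0)$ are then endogenous, and the bounds of section 3 still apply. We measure heterogeneity by
\[
G=1-\sum_km_k^2 .
\]

\subsection{How far are the returns from being elliptical?}

The function $u_k=\ln(D_k/\sigma)$ depends only on the shape of the distribution of $X_w$. It is constant for elliptical returns. We set
\[
a=\max_k\max_{|w|=1}|\nabla u_k(w)|,\qquad b=\max_k\max_{|w|=1}\|\nabla^2u_k(w)\| ,
\]
where $\|\cdot\|$ is the operator norm.

In the main examples, $D_k^{n_k}$ is the centered moment or the cumulant of an even order $n_k$. A cumulant is admitted only if it is positive for all $w\neq0$, but it need not be convex. We take $n=\max_kn_k\ge4$ and define the dispersions
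\[
\kappa_k=\frac{\max_{|w|=1}D_k(w)^{n_k}}{\min_{|w|=1}D_k(w)^{n_k}},\qquad
\kappa=\max_k\kappa_k,\qquad r(X)=\max_k\kappa_k^{1/n_k}.
\]
If the agents use the variance and the fourth moment, $\kappa$ is the ratio of the largest to the smallest kurtosis of a portfolio.

\subsection{Accuracy of a beta}

A \emph{market formula} is any rule $B$ which assigns a number $B(v)$ to the joint law of $(X_v,X_\Pi)$. It may depend on the risk measures and on the shares. The classical beta $\beta_2(v)=\E[X_vX_\Pi]/\E[X_\Pi^2]$ is an example, whereas (\ref{eq:MS}) involves the funds $\Pi_k$ as well.

Let $\sigma_\perp(v)$ be the standard deviation of the residual in the regression of $X_v$ on $X_\Pi$. In a given equilibrium, the error of $B$ is
\begin{equation}\label{eq:err}
\err(B)=\sup_{v\notin\mathbb R\Pi}\ |\beta(v)-B(v)|\,\frac{\sigma(\Pi)}{\sigma_\perp(v)} .
\end{equation}
This is the largest unexplained excess return per unit of residual risk, divided by the Sharpe ratio of the market.

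\section{A generalized CAPM based on the market portfolio alone}

\subsection{General risk measures}

We evaluate the beta of each group at the market portfolio, and take the arithmetic mean:
\begin{equation}\label{eq:hat}
\hat\beta(v)=\sum_km_k\,\frac{d}{dt}\ln D_k(\Pi+tv)\Big|_{t=0}.
\end{equation}
This is a market formula by H2. Appendix \ref{app:gen} proves the following.

\begin{result}\label{r:gen}
In every equilibrium,
\[
\err(\beta_2)\le a,\qquad \err(\hat\beta)\le 2G\,a\,(a+b)\sqrt{1+a^2}.
\]
\end{result}

For a homogeneous market, $G=0$ and we recover the exact formula of \cite{MS02}. Otherwise, each fund differs from the market by a term of first order. These differences sum to zero because the market clears, and only a second-order error remains.

\subsection{Centered moments and cumulants}

For centered moments, (\ref{eq:hat}) reads
\begin{equation}\label{eq:comom}
\hat\beta(v)=\sum_km_k\,\frac{\E[X_vX_\Pi^{\,n_k-1}]}{\E[X_\Pi^{\,n_k}]} .
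\end{equation}
For cumulants, the moments in this expression are replaced by the corresponding joint cumulants. Since these measures are polynomials in $w$, their derivatives are controlled by their range, independently of the dimension (appendix \ref{app:bern}).

\begin{result}\label{r:mom}
If the groups use centered moments or cumulants of even orders at most $n$, then in every equilibrium and for every $N$,
\begin{equation}\label{eq:main}
\err(\beta_2)\le\frac{\kappa-1}{2\sqrt\kappa},\qquad
\err(\hat\beta)\le G\,n\,(\kappa-1)^2 .
\end{equation}
For each $n$ and each $\kappa$ close enough to $1$, the first bound is attained.
\end{result}

The first bound says that the Sharpe ratio of the market is at least $2\sqrt\kappa/(1+\kappa)$ times the largest one. This is the constant of the Kantorovich inequality for quadratic forms, which here holds at all orders.

As an illustration, suppose that the agents use the variance and the fourth moment, and that the returns are sums of $L$ independent and identically distributed vectors. If the one-step kurtosis of the portfolios ranges over $[k_-,k_+]$, additivity of the cumulants gives $\kappa-1=(k_+-k_-)/(3L+k_--3)$. The bound on the classical beta then decays as $L^{-1}$, and the bound on (\ref{eq:comom}) as $L^{-2}$.

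\subsection{Agents sensitive to several moments}

Result \ref{r:gen} also covers the preferences of the usual multi-moments CAPM, including those for skewness. Let $s_j(w)=\E[X_w^j]/\sigma(w)^j$. Suppose that agent $k$ maximizes a differentiable function $U_k$ of the mean, of $\sigma$ and of $s_3,\dots,s_n$, and holds a nonzero risky position. The derivative of $U_k$ is assumed positive in the mean and negative in $\sigma$. Her first-order condition is that of the risk measure
\[
D_k=\sigma\exp\Big(\sum_{j=3}^n\theta_{kj}s_j\Big),\qquad
\theta_{kj}=\frac{\partial U_k/\partial s_j}{\sigma\,\partial U_k/\partial\sigma},
\]
where the $\theta_{kj}$ are constants evaluated at her optimum. With $\theta_j=\sum_km_k\theta_{kj}$, formula (\ref{eq:hat}) becomes
\begin{equation}\label{eq:KL}
\hat\beta(v)=\beta_2(v)+\sum_{j=3}^nj\,\theta_j\,
\frac{\E[X_vX_\Pi^{\,j-1}]-\beta_2(v)\E[X_\Pi^{\,j}]}{\sigma(\Pi)^j}.
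\end{equation}

\begin{result}\label{r:KL}
If each function $\sum_j\theta_{kj}s_j$ varies by at most $2\Delta$ across portfolios, the error of (\ref{eq:KL}) is at most $2Gn^2(n+2)\Delta^2\sqrt{1+n^2\Delta^2}$.
\end{result}

Equation (\ref{eq:KL}) has the form of the three-moments CAPM of \cite{KL76} for $n=3$, and of the four-moments CAPM of \cite{FL97} for $n=4$. These models therefore hold to second order in $\Delta$ without any aggregation hypothesis.

\section{Can a better beta be found?}

\subsection{The optimal accuracy}

Fix a population of $K\ge2$ groups using the centered moments of even orders $n_1<\dots<n_K=n$, with shares $m_k>0$. For $r>1$, let ${\cal W}(B,r)$ be the supremum of $\err(B)$ over all numbers of assets, all distributions with $r(X)\le r$, all market portfolios and all equilibria.

\begin{result}\label{r:minimax}
For every such population and every $r>1$,
\begin{equation}\label{eq:minimax}
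\frac{G}{72}\,\frac{(r-1)^2}{r}\ \le\ \inf_B{\cal W}(B,r)\ \le\ {\cal W}(\hat\beta,r)\ \le\
\min\Big\{Gn(r^n-1)^2,\ 2\sqrt{r^2-1}\Big\},
\end{equation}
where the infimum is over all market formulas. The lower bound already holds for three assets, mixtures of two Gaussian laws, and equilibria without short positions in the risky assets.
\end{result}

The right-hand side is at most $2Gn4^n(r-1)^2/r$ for $r\le2$, and at most $8(r-1)^2/r$ for $r\ge2$. Thus the best possible accuracy is of order $(r-1)^2/r$ \emph{on the whole range} $r>1$, and (\ref{eq:comom}) achieves it up to a factor depending only on the population. For $r\le2$, the linear dependence on $G$ is also optimal.

The proof (appendix \ref{app:low}) constructs a position $v$ such that $(X_v,X_\Pi)$ and $(-X_v,X_\Pi)$ have the same law, while $\beta(v)\ne0$. The portfolios $\Pi+tv$ and $\Pi-tv$ then fluctuate in the same way with the market but earn different returns, so no market formula can price both.

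This also rules out a representative risk measure. If $D$ satisfies H2, then $D(\Pi+tv)$ is even in $t$, so that $\nabla\ln D(\Pi)\ne\beta$. The possible inefficiency of the market found in \cite{DR82} therefore arises for \emph{every} heterogeneous population of moment users, and (\ref{eq:minimax}) gives its effect on prices.

\subsection{An asset independent of the market can earn a premium}

The next result, proved in appendix \ref{app:gauss}, shows that the factor $n$ in (\ref{eq:main}) is needed too.

\begin{result}\label{r:gauss}
Take a population as above and let $m=m_K$. For each $\kappa$ close enough to $1$, there is a three-asset equilibrium with dispersion at most $\kappa$ and a position $v$ such that $X_v$ and $X_\Pi$ are independent standard Gaussian variables, and
\[
\beta(v)=\tfrac{3}{64}\,m(1-m)(n-1)(\kappa-1)^2+O\big((\kappa-1)^3\big).
\]
\end{result}

Since $v$ and $-v$ have the same joint law with the market, every market formula has an error of at least $|\beta(v)|$. For two groups, $G=2m(1-m)$. As $\kappa\to1$, the second bound in (\ref{eq:main}) is then optimal within a factor $57$, whatever the orders and the shares.

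\section{Existence and uniqueness of the equilibrium}

We now take the law of $X$, the market portfolio and the shares as given, and solve for $\beta$. This differs from the exchange economy of \cite{RUZ07}. Our agents are paid to bear risk and must reach a given income, as in the competitive division of bads, where multiple equilibria are common \cite{BMSY17}.

Let $A_k(w)$ be the Hessian of $D_k^2/2$. For positive definite matrices $P$ and $Q$, let ${\rm cond}(P,Q)$ be the ratio of the largest to the smallest eigenvalue of $P^{-1}Q$.

\begin{result}\label{r:unique}
\begin{enumerate}
\item[(i)] Under H1--H3, without any convexity, there is an equilibrium in which every agent holds a globally optimal position, provided each group may split into at most $N$ subgroups. For centered moments, no splitting occurs.
\item[(ii)] The equilibrium is unique, for all $\Pi$ and all shares, if the $A_k(w)$ are positive definite and
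\[
{\rm cond}\big(A_j(w),A_k(w')\big)<17+12\sqrt2\qquad(j\ne k;\ w,w'\ne0).
\]
For moments and cumulants, this holds whenever $n(\kappa-1)\le1/2$.
\item[(iii)] Let $c>17+12\sqrt2$, and take two groups with equal shares using centered moments of any two distinct even orders. There is a two-asset market in which all these condition numbers are below $c$ and which has at least three equilibria.
\end{enumerate}
\end{result}

The proof is in appendix \ref{app:uniq}. Splitting a group to remove non-convexity is the classical device of \cite{A66}. When it occurs, the index $G$ of section 3 is computed over the subgroups.

\section{Conclusion}

In a heterogeneous market, the harmonic mean of betas on unobserved funds can be replaced by an arithmetic mean of betas on the market portfolio. The error is of second order in the departure from elliptical returns, does not depend on the number of assets, and is optimal up to a constant factor in the worst case. An exact CAPM based on the joint law of asset and market is impossible as soon as two moments of different orders are in use.

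Three questions remain open. We have not found the exact constant in (\ref{eq:minimax}). Binding short-sale constraints are not covered, since they turn (\ref{eq:equil}) into inequalities. Lastly, (\ref{eq:main}) is informative only for moderate $\kappa$, whereas the daily kurtoses tabulated in \cite{MS02} range from about $4$ to $43$. For such data, Result \ref{r:minimax} shows that a better guarantee must use more information about the distribution than its dispersion.

\appendix

\section{Error of the classical and generalized betas}\label{app:gen}

We prove Result \ref{r:gen}. Let $J(w)=w/|w|^2$, so that $\nabla\ln D_k=J+\nabla u_k$. The formulas $\beta_2$ and $\hat\beta$ are linear in $v$, and we identify them with the vectors $J(\Pi)$ and $\sum_km_k\nabla\ln D_k(\Pi)$. By Euler's theorem, $\beta\cdot x_k=1$ and $\beta\cdot\Pi=\beta_2\cdot\Pi=\hat\beta\cdot\Pi=1$. Hence, for these two formulas,
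\[
\err(B)=|\Pi|\,|\beta-B| .
\]
This quantity and (\ref{eq:equil}) are unchanged if we multiply $\Pi$ and the $x_k$ by $t>0$ and divide $\beta$ by $t$. We may therefore assume $|\beta|=1$.

Since $u_k$ is homogeneous of degree zero, $\nabla u_k(w)$ is orthogonal to $w$, and
\[
|\nabla u_k(w)|\le a/|w|,\qquad \|\nabla^2u_k(w)\|\le b/|w|^2 .
\]
By (\ref{eq:equil}),
\[
1=|x_k|^{-2}+|\nabla u_k(x_k)|^2\le(1+a^2)/|x_k|^2 ,
\]
so that $|x_k-\beta|^2=|x_k|^2-1\le a^2$. All the $x_k$, and hence $\Pi$, lie in the disc of center $\beta$ and radius $a$ in the hyperplane $\beta\cdot w=1$. On this disc, $1\le|w|\le\sqrt{1+a^2}$. The first bound follows from
\begin{equation}\label{eq:b2}
\err(\beta_2)^2=|\Pi|^2\,|\beta-J(\Pi)|^2=|\Pi|^2-1 .
\end{equation}

Now let $d_k=x_k-\Pi$. Then $\sum_km_kd_k=0$. Since $|x_j-x_k|\le2a$ and $\sum_{j\ne k}m_jm_k=G$,
\[
\sum_km_k|d_k|\le\sum_{j\ne k}m_jm_k|x_j-x_k|\le2Ga,
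\]
\[
\sum_km_k|d_k|^2=\frac12\sum_{j\ne k}m_jm_k|x_j-x_k|^2\le2Ga^2 .
\]
Averaging (\ref{eq:equil}) over $k$ gives
\begin{equation}\label{eq:split}
\beta-\hat\beta=\sum_km_k\big[J(x_k)-J(\Pi)\big]+\sum_km_k\big[\nabla u_k(x_k)-\nabla u_k(\Pi)\big].
\end{equation}
The second sum has norm at most $b\sum_km_k|d_k|\le2Gab$.

For the first sum, identify a plane containing $w$ and $d$ with $\mathbb C$. There $J(w)=1/\bar w$, so the second derivative of $J$ in the direction $d$ has norm $2|d|^2/|w|^3$. This is at most $2|d|^2$ on the disc. In the Taylor expansion of $J$ around $\Pi$, the linear terms cancel because $\sum_km_kd_k=0$. The remainders contribute at most $\sum_km_k|d_k|^2\le2Ga^2$.

Thus $|\beta-\hat\beta|\le2Ga(a+b)$. Multiplying by $|\Pi|\le\sqrt{1+a^2}$ completes the proof.

\section{Bounds for moments and cumulants}\label{app:bern}

We use the inequalities of Bernstein and Szeg\H{o} \cite[Section 5.1]{BE95}. If $T$ is a real trigonometric polynomial of degree at most $n$ with $|T|\le1$, then
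\begin{equation}\label{eq:BS}
T'^2+n^2T^2\le n^2,\qquad |T''|\le n^2 .
\end{equation}
Applying such inequalities on great circles to get bounds independent of the dimension goes back to Kellogg \cite{K28}.

Let $u$ be homogeneous of degree zero, and let primes denote derivatives along a great circle of the unit sphere. In the plane of this circle, the Hessian of $u$ in the polar frame has diagonal entries $0$ and $u''$, and off-diagonal entries $-u'$. Any point and direction lie in such a plane, so
\begin{equation}\label{eq:ab}
a=\sup|u_k'|,\qquad b\le\sup\big(|u_k'|+|u_k''|\big),
\end{equation}
the suprema being over all groups and all great circles.

\subsection{Bounds of Result \ref{r:mom}}

Let $\delta=(\kappa-1)/(\kappa+1)$. On a great circle, $D_k^{n_k}$ is a constant times $1+\delta T$, where $T$ has degree at most $n_k$ and $|T|\le1$. Hence
\[
u_k'=\frac{\delta T'}{n_k(1+\delta T)},\qquad
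u_k''=\frac{\delta T''}{n_k(1+\delta T)}-n_k\,u_k'^2 .
\]
From (\ref{eq:BS}) and the identity $(1+\delta T)^2-(1-\delta^2)(1-T^2)=(T+\delta)^2$, we get
\[
a\le\frac{\delta}{\sqrt{1-\delta^2}}=\frac{\kappa-1}{2\sqrt\kappa},\qquad
|u_k''|\le\frac{n\delta}{1-\delta}+na^2=\frac{n(\kappa-1)}2+na^2 .
\]
In particular $a\le(\kappa-1)/2$ and $a^2\le(\kappa-1)/4$. Since $n\ge4$, (\ref{eq:ab}) gives
\begin{equation}\label{eq:apb}
a+b\le(1+3n/4)(\kappa-1)\le n(\kappa-1).
\end{equation}
Also $a\sqrt{1+a^2}\le(\kappa^2-1)/(4\kappa)\le(\kappa-1)/2$. Result \ref{r:gen} now yields (\ref{eq:main}). The case of equality is treated in appendix \ref{app:pert}.

\subsection{Proof of Result \ref{r:KL}}

On a great circle, $u_k=\sum_j\theta_{kj}s_j$ is a trigonometric polynomial of degree at most $n$, within $\Delta$ of a constant. By (\ref{eq:BS}) and (\ref{eq:ab}), $a\le n\Delta$ and $b\le n(n+1)\Delta$. It remains to apply Result \ref{r:gen}.

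\section{Two families of distributions}

\subsection{Gaussian laws with a rare regime}\label{app:mix}

Let $C$ and $A$ be positive definite matrices and let $\nu\ge3$ be odd. Let $X$ have the law ${\cal N}(0,C)$ with probability $1-\epsilon$, and the law ${\cal N}(0,\epsilon^{-2/\nu}A)$ with probability $\epsilon$. For even $j$,
\[
\E[X_w^j]=(j-1)!!\,\Big[(1-\epsilon)(w^tCw)^{j/2}+\epsilon^{1-j/\nu}(w^tAw)^{j/2}\Big].
\]
As $\epsilon\to0$, the covariance matrix tends to $C$. After multiplication by a constant, the risk measure of order $j$ tends to $(w^tCw)^{1/2}$ if $j<\nu$, and to $(w^tAw)^{1/2}$ if $j>\nu$. The coefficients of the polynomials converge, so the convergence holds in $C^2$ on compact sets not containing the origin. Multiplying a risk measure by a constant does not affect (\ref{eq:equil}).

\subsection{Perturbed Gaussian laws}\label{app:pert}

Let $T$ be a real homogeneous polynomial of even degree $n$, and let $\varphi$ be the standard Gaussian density on $\mathbb R^N$. On the polynomials of degree at most $n$, define a linear form $\Lambda$ as follows. It vanishes in degrees below $n$, and $\Lambda((w\cdot x)^n)=(n-1)!!\,T(w)$ for all $w$, which prescribes its value on each monomial of degree $n$.

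The bilinear form $\int_{|x|\le1}PQ\,\varphi$ is positive definite, so $\Lambda$ is represented by a unique polynomial $P$ of degree at most $n$. For small $\delta>0$, the function $\varphi\,(1+\delta P\,1_{|x|\le1})$ is a probability density. Its moments of order below $n$ are Gaussian, and
\begin{equation}\label{eq:pert}
\E[X_w^n]=(n-1)!!\,\big(|w|^n+\delta T(w)\big).
\end{equation}
If $T$ is odd in one coordinate, so is $P$, by uniqueness. The other coordinates are then exactly independent standard Gaussian variables.

To attain the first bound in (\ref{eq:main}), take $N=2$, $T={\rm Re}(w_1+iw_2)^n$, and a single group using the moment of order $n$. The dispersion is $\kappa=(1+\delta)/(1-\delta)$. If $\Pi$ has polar angle $\theta$, then
\[
\err(\beta_2)=|u'(\theta)|=\frac{\delta|\sin n\theta|}{1+\delta\cos n\theta},
\]
which equals $(\kappa-1)/(2\sqrt\kappa)$ when $\cos n\theta=-\delta$.

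\section{The optimal accuracy}\label{app:low}

We prove Result \ref{r:minimax}.

\subsection{Upper bound}

The first term of the minimum follows from (\ref{eq:main}) and $\kappa\le r^n$. For the second, take $|\beta|=1$. Each $D_k$ is a norm, with $c_k|w|\le D_k(w)\le rc_k|w|$ for some $c_k>0$. By convexity, $x_k$ minimizes $D_k$ on the hyperplane $\beta\cdot w=1$, which contains $\beta$. Hence $|x_k|\le r$ and $|\Pi|\le r$, and (\ref{eq:b2}) gives $|\Pi|\,|\beta-\beta_2|\le\sqrt{r^2-1}$.

Next, $|\nabla D_k|\le rc_k$ implies $|\Pi|\,|\hat\beta|\le r$. Since $\hat\beta-\beta_2$ is orthogonal to $\beta_2$ and $|\Pi|\,|\beta_2|=1$, we get $|\Pi|\,|\hat\beta-\beta_2|\le\sqrt{r^2-1}$. The triangle inequality concludes.

\subsection{Lower bound}

\emph{Splitting the population.} Choose $j$ such that the total shares $p_-$ of the groups $k<j$ and $p_+$ of the groups $k>j$ are both at most $1/2$. Then $G\le1-m_j^2\le2(p_-+p_+)$, so the larger of $p_-$ and $p_+$ lies in $[G/4,1/2]$. There is thus an index $\ell<K$ such that $m=m_1+\dots+m_\ell$ satisfies $m(1-m)\ge G/8$.

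\emph{The market.} Fix $1<R<r$ and let $\tau=(R^2-1)/(R^2+1)$. Index three coordinates by $i=-1,0,1$. Use the law of appendix \ref{app:mix} with $\nu=n_\ell+1$, $C=I$ and $A={\rm diag}(1+\tau i)$. As $\epsilon\to0$, $r(X)\to R$, so $r(X)\le r$ for small $\epsilon$.

Set $\beta_i=\sqrt{1+\tau i}$. Let $x_k$ minimize $D_k$ on $\beta\cdot x=1$, and \emph{define} $\Pi=\sum_km_kx_k$. This is an equilibrium for every $\epsilon$. The $x_k$ lie in an open half-space, so they are interior to a cone generated by three independent vectors. Taking suitable multiples of these vectors as the assets, all risky holdings are positive and the weights of $\Pi$ sum to one.

\emph{Two positions that no formula can distinguish.} Let $v\neq0$ satisfy $v\cdot\Pi=v\cdot A\Pi=0$. In each regime, $X_v$ and $X_\Pi$ are independent centered Gaussian variables. Hence $(X_v,X_\Pi)$ and $(-X_v,X_\Pi)$ have the same law, and $\sigma_\perp(v)=\sigma(v)$. Every market formula has $B(v)=B(-v)$, while $\beta(-v)=-\beta(v)$. Therefore
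\begin{equation}\label{eq:obst}
\err(B)\ge|\beta\cdot v|\,\sigma(\Pi)/\sigma(v).
\end{equation}

\emph{The limit $\epsilon\to0$.} The limiting norms have unique minimizers on the hyperplane, so the $x_k$ converge. Since $|\beta|^2=\beta^tA^{-1}\beta=3$, the limit is $\beta/3$ for $k\le\ell$ and $A^{-1}\beta/3$ for $k>\ell$. In the limit, $\Pi$ and $A\Pi$ are independent, so the direction of $v$ converges too. We find
\[
\Pi_i=\frac{1+m\tau i}{3\sqrt{1+\tau i}},\qquad
v_i=c_i\,\frac{\sqrt{1+\tau i}}{1+m\tau i},\qquad (c_{-1},c_0,c_1)=(1,-2,1).
\]
Indeed, the two conditions on $v$ reduce to $\sum c_i=\sum ic_i=0$. Then
\[
\beta\cdot v=\frac{1-\tau}{1-m\tau}-2+\frac{1+\tau}{1+m\tau}=-\frac{2m(1-m)\tau^2}{1-m^2\tau^2}.
\]
Let $y_\pm=(1\pm\tau)/(1\pm m\tau)^2$ and $Y=y_++y_-$. We have
\[
|v|^2=4+Y,\qquad 9|\Pi|^2=1+\frac{Y}{y_+y_-},\qquad y_+y_-=\frac{1-\tau^2}{(1-m^2\tau^2)^2}.
\]
Since $Y\ge y_+\ge1/2$, we have $Y/(4+Y)\ge1/9$, and so
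\[
\frac{|\Pi|}{|v|}\ge\frac{1-m^2\tau^2}{9\sqrt{1-\tau^2}} .
\]
The covariance tends to the identity, so the limit of the right-hand side of (\ref{eq:obst}) is at least
\[
\frac29\,m(1-m)\frac{\tau^2}{\sqrt{1-\tau^2}}
=\frac{m(1-m)}9\,\frac{(R^2-1)^2}{R(R^2+1)}\ge\frac G{72}\,\frac{(R-1)^2}R .
\]
Letting $R\to r$ completes the proof.

\section{The premium of an independent Gaussian asset}\label{app:gauss}

We prove Result \ref{r:gauss}. Write $w=(w_1,w_2,w_3)$, and set
\[
\zeta_\pm=w_1+\frac i2\big(\sqrt3\,w_2\pm w_3\big),\qquad
T=\frac12\,{\rm Im}\big(e^{i\pi/4}\zeta_+^n+e^{-i\pi/4}\zeta_-^n\big).
\]
Then $|T(w)|\le|w|^n$, and $T$ is odd in $w_2$. Use the law (\ref{eq:pert}) with $\delta=(\kappa-1)/(\kappa+1)$, whose dispersion is at most $\kappa$. Take $\Pi=(1,0,0)$ and $v=(0,0,1)$. By appendix \ref{app:pert}, $X_\Pi$ and $X_v$ are independent standard Gaussian variables. At the point $\Pi$,
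\[
T=\partial_3T=0,\qquad \partial_2T=\frac{\sqrt6}4\,n,\qquad
\partial_2\partial_3T=-\frac{\sqrt6}8\,n(n-1).
\]

An equilibrium exists by Result \ref{r:unique}(i). The groups of order below $n$ have $D_k$ proportional to $|w|$, and share a common optimum $\Pi+d$. Let $\Pi+d^*$ be the optimum of group $K$. Up to a constant, its shape function is $u=n^{-1}\ln(1+\delta T/|w|^n)$, whose first three derivatives near $\Pi$ are $O(\delta)$. Equations (\ref{eq:equil}) read
\begin{equation}\label{eq:foc}
\beta=J(\Pi+d)=J(\Pi+d^*)+\nabla u(\Pi+d^*),\qquad (1-m)d+md^*=0 .
\end{equation}

By appendix \ref{app:gen}, $d$, $d^*$ and $\beta-\Pi$ are $O(\delta)$. Since $\beta\cdot d=0$, we get $\Pi\cdot d=O(\delta^2)$ and $|\Pi+d|^2=1+O(\delta^2)$. Hence $J(\Pi+d)=\Pi+d+O(\delta^2)$, and its third coordinate is $d_3+O(\delta^3)$. The same holds for $d^*$. From (\ref{eq:foc}),
\[
d^*=-(1-m)\nabla u(\Pi)+O(\delta^2),\qquad \nabla u(\Pi)=\frac\delta n\,(0,\partial_2T,0).
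\]
Now average the two expressions of $\beta\cdot v$ in (\ref{eq:foc}), with weights $1-m$ and $m$:
\[
\beta\cdot v=m\,\partial_3u(\Pi+d^*)+O(\delta^3)
=-m(1-m)\frac{\delta^2}{n^2}\,\partial_2T\;\partial_2\partial_3T+O(\delta^3).
\]
This equals $\frac3{16}m(1-m)(n-1)\delta^2+O(\delta^3)$. Substituting $\delta=(\kappa-1)/2+O((\kappa-1)^2)$ gives the result.

\section{Existence and uniqueness}\label{app:uniq}

We prove Result \ref{r:unique}. Let $S_k(\beta)=\max\{\beta\cdot w:\ D_k(w)\le1\}$. This function is convex and lies between two positive multiples of $|\beta|$. Define
\[
\Psi(\beta)=\sum_km_k\ln S_k(\beta)\qquad\mbox{on the hyperplane }\beta\cdot\Pi=1 .
\]
It tends to $+\infty$ at infinity. A similar use of a product of utilities is made in \cite{BMSY17}.

\subsection{Existence}

Let $\beta^*$ minimize $\Psi$. Since $\ln s\le s-1$, it also minimizes the convex function $\sum_km_kS_k(\beta)/S_k(\beta^*)$ on the hyperplane. Hence $\lambda\Pi=\sum_km_k\bar x_k$ for some $\lambda$ and some $\bar x_k\in\partial S_k(\beta^*)/S_k(\beta^*)$.

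This last set is the convex hull of the minimizers of $D_k$ on $\beta^*\cdot x=1$. Taking the scalar product with $\beta^*$ gives $\lambda=1$. By Carath\'eodory's theorem, each $\bar x_k$ is a convex combination of at most $N$ minimizers, which define the subgroups. For a centered moment, $D_k$ is a strictly convex norm and the minimizer is unique. This proves (i).

\subsection{Uniqueness}

Under the hypothesis of (ii), $S_k^2/2$ is the Legendre transform of $D_k^2/2$. It is $C^2$ away from the origin, with Hessian $A_k(x_k)^{-1}$, and $\nabla\ln S_k=x_k$. The equilibria are therefore exactly the critical points of $\Psi$.

At such a point, take $v\ne0$ with $v\cdot\Pi=0$, and let $p_k=v\cdot x_k$. Then $\sum_km_kp_k=0$. By Euler's theorem, the form $A_k^{-1}/S_k^2$ restricted to the plane with basis $(\beta,v)$ has the matrix
\[
Q_k=\begin{pmatrix}1&p_k\\p_k&p_k^2+h_k\end{pmatrix},\qquad h_k>0 .
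\]
The second derivative of $\Psi$ in the direction $v$ is $\sum_km_k(h_k-p_k^2)$.

Relative condition numbers are invariant under inversion and scaling, and cannot increase under restriction to a subspace. So $\chi={\rm cond}(Q_j,Q_k)<(3+2\sqrt2)^2$. Computing the trace and the determinant of $Q_j^{-1}Q_k$ gives
\begin{equation}\label{eq:chi}
\frac{h_j+h_k+(p_j-p_k)^2}{\sqrt{h_jh_k}}=\sqrt\chi+\frac1{\sqrt\chi}<6 .
\end{equation}
If $|p_j-p_k|\ge\sqrt{h_j}+\sqrt{h_k}$, the left-hand side would be at least $6$. The open intervals of center $p_k$ and radius $\sqrt{h_k}$ thus meet pairwise, and so have a common point $z$. Then
\[
\sum_km_kh_k>\sum_km_k(p_k-z)^2\ge\sum_km_kp_k^2 .
\]
Every critical point of $\Psi$ is consequently a nondegenerate local minimum. Each trajectory of the descending gradient flow is bounded and converges to one of them. Their basins are open, disjoint, and cover the hyperplane. By connectedness there is only one.

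Finally, for $|w|=1$,
\[
e^{-2u_k}A_k=I+2\big(w\nabla u_k^t+\nabla u_kw^t\big)+\nabla^2u_k+2\nabla u_k\nabla u_k^t .
\]
This matrix is within $2a+b+2a^2$ of $I$. If $n(\kappa-1)\le1/2$, then $a\le1/16$, and (\ref{eq:apb}) gives $2a+b+2a^2<0.6$. All the relative condition numbers are then below $16$. This proves (ii).

\subsection{The constant cannot be increased}

Let $N=2$, $\Pi=(1,0)$ and $\beta=(1,t)$. For $q>1$, let $Q_\pm$ be the matrices of the quadratic forms $(s\pm qt)^2+t^2$ in $(s,t)$. By the identity in (\ref{eq:chi}), $\chi={\rm cond}(Q_+,Q_-)$ satisfies $\sqrt\chi+1/\sqrt\chi=2+4q^2$. We can thus choose $q>1$ with $\chi<c$.

Use the law of appendix \ref{app:mix} with $C=Q_+^{-1}$, $A=Q_-^{-1}$, and $\nu$ between the two orders. As $\epsilon\to0$, the condition numbers in (ii) tend uniformly to $\chi$. Up to an additive constant, $\Psi$ tends locally uniformly to
\[
\Psi_0(t)=\tfrac14\ln\big[(1+qt)^2+t^2\big]+\tfrac14\ln\big[(1-qt)^2+t^2\big].
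\]
Up to sign and scale, this is the classical bimodal log-likelihood of two Cauchy observations. It is even, tends to infinity, and has $\Psi_0''(0)=1-q^2<0$. There are thus $0<t_1<t_2$ with
\[
\Psi_0(\pm t_1)<\Psi_0(0)<\Psi_0(\pm t_2).
\]
The same inequalities hold for $\Psi$ when $\epsilon$ is small. Then $\Psi$ has two local minima and a local maximum, which are three distinct equilibria. This proves (iii).

\end{document}
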